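\documentclass[12pt,english]{smfart}

\usepackage[T1]{fontenc}
\usepackage{smfthm}
\usepackage{amssymb,bm,mathrsfs}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\DT}{\Delta^{\mathcal{T}}}
\newcommand{\ins}{\mathbin{\lrcorner}}

\title{Projective exterior tractor calculus from a single anticommutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Le calcul ext\'erieur des tracteurs projectifs \`a partir d'un seul anticommutateur}

\begin{document}

\begin{abstract}
We give a short proof of Borthwick's exterior tractor calculus on projectively compact manifolds of order $2$, including the Weitzenb\"ock identity, the $\mathfrak{sl}_2$-triple and the formal solution operator associated with the Proca equation. All the anticommutators of the calculus, the Weitzenb\"ock identity among them, are cases of one formula with a two-line proof.
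\end{abstract}
\begin{altabstract}
Nous donnons une preuve courte du calcul ext\'erieur de Borthwick sur les vari\'et\'es projectivement compactes d'ordre $2$. L'identit\'e de Weitzenb\"ock et les autres anticommutateurs de ce calcul sont des cas particuliers d'une m\^eme formule, qui se d\'emontre en deux lignes.
\end{altabstract}

\maketitle

\section{Introduction}

A metric cannot be continued to infinity, but its unparametrised geodesics sometimes can. This is the idea behind the projective compactifications of \v{C}ap and Gover~\cite{CG}, of which de Sitter spacetime is the model in order $2$. Once a field equation on such a space has been written with projectively invariant operators, it makes sense on the boundary, and one may try to solve it order by order from there.

For conformal compactifications, this programme was carried out by Gover and Waldron~\cite{GW}, and for differential forms by Gover, Latini and Waldron~\cite{GLW}. In projective geometry, Porath found that the tractor D'Alembertian $\DT=H^{AB}D_AD_B$ and the boundary defining density generate a copy of $\mathfrak{sl}_2$ (see~\cite[\S3.2]{Bor}). A related calculus, adapted to Ricci-flat spacetimes, has recently been obtained by Borthwick and Herfray~\cite{BH}.

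Our subject is the theory for forms, which is the main result of Borthwick's article~\cite{Bor}. He introduces a differential $\sD$ and a codifferential $\sD^*$ on tractor forms. When the tractor metric $H^{AB}$ is parallel, he shows that $\{\sD,\sD^*\}+\DT$ is an explicit curvature term, determines the algebra that $\sD$ and $\sD^*$ generate with the defining density, and obtains a formal solution operator for a tractor version of the Proca equation. These results are collected in Theorem~\ref{thm:main}.

In~\cite{Bor}, a tractor form is split into two ordinary forms, and the Hodge star, $\sD^*$, $\sD^*\sD$, $\sD\sD^*$ and $\DT$ are each computed on such pairs. The outcomes are compared by means of the Weitzenb\"ock formula of the base manifold and the decomposition of its Riemann tensor. A long computation with permutations then reassembles the remainder into a tractor.

All of this can be avoided. The Thomas operator $D_A$ and the canonical tractor $X^A$ have the commutation relations of a torsion-free covariant derivative and a position vector. Each of the four odd operators of the calculus is, up to a constant, the exterior or interior product with one of these two. It is therefore enough to compute once the anticommutator of an exterior and an interior product (Lemma~\ref{lem:key}). Components of tractor forms are needed only at the end, to recognise the Proca equation.

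The ingredients have a history. The commutation relations of $D_A$ and $X^A$ can be found in Gover and Leistner~\cite{GL}. Lemma~\ref{lem:key} is the Clifford-algebra computation that underlies the classical Weitzenb\"ock formula. On the Fefferman--Graham ambient space, the same $\mathfrak{sl}_2$ occurs in~\cite{GJMS}, and the same superalgebra in Branson and Gover~\cite{BG}. That space is essentially the Thomas cone of a projective structure with a parallel tractor metric~\cite{GPW}, and this picture motivates our argument. One could also make a proof of it, by constructing the cone, identifying $D_A$ with its Levi-Civita connection, and importing the identities of pseudo-Riemannian exterior calculus. Our contribution is to notice that none of these steps is required. We use only the defining formulae of tractor calculus and the linear algebra of the Hodge star.

There are two by-products. We correct the sign of the curvature term printed in~\cite{Bor} (Remark~\ref{rem:sign}). We also show, by adapting a projector of~\cite{GLW}, how to make the formal solutions satisfy the constraints of the Proca system, a point not addressed in~\cite{Bor}.

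\medskip

The text is divided in the following way:
\begin{itemize}
\item Section~\ref{sec:basic} fixes the setting and states the theorem,
\item Section~\ref{sec:dalembert} commutes $\DT$ with powers of the defining density,
\item Section~\ref{sec:exterior} derives the exterior calculus from the anticommutator formula,
\item Section~\ref{sec:proca} treats the Proca equation and its formal solutions.
\end{itemize}

Indices are abstract, square brackets around indices denote antisymmetrisation, and $\{P,Q\}=PQ+QP$. The manifold $\overline M=M\cup\partial M$ is connected, oriented and of dimension $n\geq2$. Weights may be complex, and the signature is arbitrary.

\section{The basic structures}\label{sec:basic}

\subsection{Densities and tractors}
Our conventions are those of~\cite{BEG,Bor}. Let $\overline M$ carry a projective structure, with density bundles $\cE(\omega)$ and tractor bundle $\cT$. A \emph{scale} is a connection $\nabla$ in the projective class that preserves a nowhere vanishing density. Its projective Schouten tensor $P_{ab}=\frac1{n-1}R_{ab}$ is symmetric, and it is flat on densities.

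There are canonical sections $X^A$ and $Z_A^a$, of weights $1$ and $-1$. A scale provides dual sections $Y_A$ and $W^A_a$, so that
\[X^AY_A=1,\qquad Z_A^aW^A_b=\delta^a_b,\qquad X^AZ_A^a=0,\qquad Y_AW^A_a=0.\]
The tractor connection, coupled with the scale, is defined by
\begin{equation}\label{eq:conn}
\begin{gathered}
\nabla_aX^A=W^A_a,\qquad \nabla_aW^A_b=-P_{ab}X^A,\\
\nabla_aY_A=P_{ab}Z^b_A,\qquad \nabla_aZ_A^b=-\delta_a^bY_A.
\end{gathered}
\end{equation}
Its curvature is given by $2\nabla_{[a}\nabla_{b]}T^C=\Omega_{ab}{}^C{}_DT^D$, and we put $\Omega_{AB}{}^C{}_D=Z_A^aZ_B^b\Omega_{ab}{}^C{}_D$.

\subsection{The Thomas operator}
On a tractor $F$ of weight $\omega$, with any indices, set
\[D_AF=\omega Y_AF+Z_A^a\nabla_aF.\]
This operator does not depend on the scale. It lowers the weight by one, obeys the Leibniz rule, and commutes with contractions and permutations of the indices of $F$. The operator $\bm\omega=X^AD_A$ multiplies by the weight.

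\begin{lemm}\label{lem:D}
We have $D_AX^B=\delta_A^B$ and $[D_A,D_B]=2Z_A^aZ_B^b\nabla_{[a}\nabla_{b]}$. In particular, $[D_A,D_B]$ vanishes on densities, and for skew $F$ of any weight,
\begin{equation}\label{eq:ricci}
[D_A,D_B]F_{A_1\dots A_k}=-k\,\Omega_{AB}{}^C{}_{[A_1}F_{|C|A_2\dots A_k]}.
\end{equation}
\end{lemm}
\begin{proof}
By~\eqref{eq:conn}, $D_AX^B=Y_AX^B+Z_A^aW_a^B=\delta_A^B$, and
\begin{equation}\label{eq:DD}
\begin{split}
D_AD_BF={}&\omega(\omega-1)Y_AY_BF+2(\omega-1)Y_{(A}Z_{B)}^b\nabla_bF\\
&+Z_A^aZ_B^b(\nabla_a\nabla_bF+\omega P_{ab}F).
\end{split}
\end{equation}
Every term except the one containing $\nabla_a\nabla_bF$ is symmetric in $A,B$.
\end{proof}

\subsection{The tractor metric}
We adopt the setting of~\cite[\S4.2]{Bor}. Over $M$, the projective class contains the Levi-Civita connection $\nabla_g$ of a metric $g$. The $\nabla_g$-parallel density $\sigma=|\mathrm{vol}_g|^{-2/(n+1)}$, of weight $2$, extends to a defining density of $\partial M$, so that $g$ is projectively compact of order $2$. The solution $\zeta^{ab}=\sigma^{-1}g^{ab}$ of the metrisability equation corresponds to the tractor
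\begin{equation}\label{eq:H}
H^{AB}\overset{\nabla_g}{=}\zeta^{ab}W_a^AW_b^B+\lambda X^AX^B,\qquad \lambda=\tfrac1n\zeta^{ab}P_{ab},
\end{equation}
which is assumed smooth and non-degenerate on $\overline M$. We use it to raise indices. It is called \emph{normal} if it is parallel. This amounts to $g$ being Einstein~\cite{CGM}, although we shall not need that fact. Finally, set
\[I_A=D_A\sigma,\qquad f=\sigma^{-1}I^AI_A,\qquad \DT=H^{AB}D_AD_B.\]

\begin{lemm}\label{lem:I}
The function $f$ is smooth and nowhere zero on $\overline M$, and
\[I^A=\tfrac f2X^A,\qquad \DT\sigma=\tfrac f2(n+1).\]
If $H$ is normal, then $f$ is constant and $D_AI_B=\frac f2H_{AB}$.
\end{lemm}
\begin{proof}
In the scale $\nabla_g$ we have $I_A=2\sigma Y_A$, so $I^A=2\sigma\lambda X^A$ and $f=4\sigma\lambda$. Equation~\eqref{eq:DD} gives $\DT\sigma=2\sigma(\lambda+n\lambda)$. Since $I^A$ and $X^A$ are smooth and nowhere zero on $\overline M$, so is their ratio $f/2$. If $H$ is normal, then $\nabla_c\lambda=Y_AY_B\nabla_cH^{AB}=0$. Thus $f$ is constant, and $D_AI^B=\frac f2\delta_A^B$ by Lemma~\ref{lem:D}.
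\end{proof}

\subsection{Tractor forms and the main statement}
A \emph{tractor $k$-form of weight $\omega$} is a section of $\Lambda^k\cT^*\otimes\cE(\omega)$, and $\bm k$ is the operator that multiplies by the degree. We identify a $k$-form $\xi$ with values in $\cE(\omega+k)$ with the tractor form $\xi_{a_1\dots a_k}Z^{a_1}_{A_1}\cdots Z^{a_k}_{A_k}$ of weight $\omega$. Such tractor forms will be called \emph{horizontal}. They are those whose contraction with $X$ vanishes.

Let $\star$ be the Hodge star of $H$, and $\epsilon_k=(-1)^{(n+1)(k-1)+1}\operatorname{sgn}\det H$. The operators of~\cite{Bor} act on a tractor $k$-form by
\[
\begin{aligned}
\sD F&=(k+1)D_{[A}F_{A_1\dots A_k]},&\qquad \sD^*F&=\epsilon_k\,{\star}\sD{\star}F,\\
\sI F&=I\wedge F,& \sI^*F&=\epsilon_k\,{\star}\sI{\star}F.
\end{aligned}
\]
Let $x$ be multiplication by $\sigma$, and put
\[h=\bm\omega+\tfrac{n+1}2,\qquad \tilde y=\tfrac1f\{\sD,\sD^*\}.\]
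Given a weight $\omega$ and a degree $k$, we abbreviate
\[p=\omega+k,\qquad q=\omega+n-1-k,\qquad h_0=\omega+\tfrac{n+1}2.\]
A \emph{formal series} of weight $\omega$ is a sum $\sum_{j\geq0}\sigma^jF_j$, with $F_j$ smooth on $\overline M$ and of weight $\omega-2j$. Two series are identified if they agree to every order along $\partial M$.

\begin{theo}[{\cite[\S\S4--5]{Bor}}]\label{thm:main}
Suppose that $H$ is normal, and let $y$ denote either $\tilde y$ or $-\frac1f\DT$.
\begin{enumerate}
\item[(i)] $\sD^2=0$, and for $\omega\neq0$ the complex defined by $\sD$ that starts at $\Gamma(\cE(\omega))$ has trivial cohomology.
\item[(ii)] For every weighted tractor $k$-form $F$,
\[\{\sD,\sD^*\}F=-\DT F-k(k+1)H^{AB}\Omega_{[A|B|}{}^C{}_{A_1}F_{|C|A_2\dots A_k]}.\]
\item[(iii)] The following relations hold:
\begin{gather*}
[\sD,x]=\sI,\qquad [\sD^*,x]=\sI^*,\\
\sI^2=\sI^{*2}=\sD^{*2}=0,\qquad \{\sI,\sI^*\}=-f\sigma,\\
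\{\sD,\sI^*\}=-\tfrac f2(\bm\omega+\bm k),\qquad
\{\sD^*,\sI\}=-\tfrac f2(\bm\omega+n+1-\bm k).
\end{gather*}
\item[(iv)] $[x,y]=h$, $[h,x]=2x$ and $[h,y]=-2y$. Over $M$, for all $\nu\in\mathbb C$,
\begin{equation}\label{eq:power}
[x^\nu,y]=\nu x^{\nu-1}(h+\nu-1).
\end{equation}
\item[(v)] Let $\phi$ be a $k$-form on $M$, let $p\neq0$, and let $A=\sigma^{p/2}\phi$, a horizontal form of weight $\omega$. The equation $\sD^*\sD A=0$ is equivalent to the pair $\tilde yA=0$, $\sD^*A=0$, and also to the Proca system
\[\delta_g\dd\phi=m^2\phi,\qquad \delta_g\phi=0,\qquad\text{where } m^2=\tfrac f4pq.\]
\item[(vi)] Let $u$ be smooth on $\overline M$ and of weight $\omega$, with $h_0\notin\{2,3,\dots\}$. Set
\[S=\sum_{j\geq0}\alpha_jx^jy^j,\qquad \alpha_0=1,\qquad \alpha_j=\frac{\alpha_{j-1}}{j(h_0-1-j)}.\]
Then $yx^\nu Su=0$ to all orders, for $\nu=0$ and for $\nu=1-h_0$. Moreover, $Su$ is the only formal series in $\ker y$ with boundary value $u|_{\partial M}$.
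\end{enumerate}
Part~(i) holds on any projective manifold. For $y=-\frac1f\DT$, parts~(iv) and~(vi) hold on all weighted tractors, whether or not $H$ is normal.
\end{theo}

Here $(\delta_g\phi)_{a_2\dots a_k}=-g^{ab}\nabla_a\phi_{ba_2\dots a_k}$. In~\cite{Bor}, the Proca mass is quoted without the constant factor $f/4$.

\section{The projective D'Alembertian}\label{sec:dalembert}

We begin with Porath's result, that is, part~(iv) for $y=-\frac1f\DT$. The Leibniz rule and Lemma~\ref{lem:I} give
\[
\begin{aligned}
[\DT,x^\nu]&=2\nu\sigma^{\nu-1}I^AD_A+\nu\sigma^{\nu-1}(\DT\sigma)+\nu(\nu-1)\sigma^{\nu-2}I^AI_A\\
&=f\nu x^{\nu-1}\left(\bm\omega+\tfrac{n+1}2+\nu-1\right).
\end{aligned}
\]
This is~\eqref{eq:power}, and the case $\nu=1$ is $[x,y]=h$. The other two brackets say that $x$ raises the weight by $2$ and that $y$ lowers it by $2$.

\section{Exterior tractor calculus}\label{sec:exterior}

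From now on, $H$ is assumed normal wherever $\sD^*$ or $\sI^*$ appears.

\subsection{One anticommutator}
Let $U_A$ be either $D_A$ or multiplication by a weighted cotractor. Let $V^B$ be either multiplication by a weighted tractor or, when $H$ is normal, $D^B$. Define
\[U\wedge F=(k+1)U_{[A}F_{A_1\dots A_k]},\qquad V\ins F=V^BF_{BA_2\dots A_k}.\]
In a sum over $i$, the notation $F_{A_1\dots B\dots A_k}$ means that $B$ replaces $A_i$. For skew $F$ we have the usual expansion
\begin{equation}\label{eq:skew}
(k+1)U_{[B}F_{A_1\dots A_k]}=U_BF_{A_1\dots A_k}-\sum_iU_{A_i}F_{A_1\dots B\dots A_k}.
\end{equation}

\begin{lemm}\label{lem:key}
For every weighted tractor $k$-form $F$,
\[\{U\wedge{},V\ins{}\}F=V^BU_BF_{A_1\dots A_k}+\sum_i[U_{A_i},V^B]F_{A_1\dots B\dots A_k}.\]
\end{lemm}
\begin{proof}
Add the two equalities
\begin{align*}
V\ins(U\wedge F)&=V^BU_BF_{A_1\dots A_k}-\sum_iV^BU_{A_i}F_{A_1\dots B\dots A_k},\\
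U\wedge(V\ins F)&=\sum_iU_{A_i}V^BF_{A_1\dots B\dots A_k}.
\end{align*}
The first is~\eqref{eq:skew}. In the second, the sign $(-1)^{i-1}$ from the wedge product is absorbed by moving $B$ to the $i$-th place.
\end{proof}

\subsection{The exterior derivative}
By the Leibniz rule, $\sD$ is an antiderivation of the algebra of weighted tractor forms, so $\sD^2$ is a derivation. By Lemma~\ref{lem:D}, it kills every density $\tau$, and hence also $\sD\tau$. Such elements generate the algebra locally: if $\tau$ is a non-vanishing density of weight $1$ and $t^1,\dots,t^n$ are coordinates, then $\sD\tau,\sD(t^1\tau),\dots,\sD(t^n\tau)$ is a frame of $\cT^*$. Hence $\sD^2=0$.

Now take $(U,V)=(D,X)$ in Lemma~\ref{lem:key}. Since $X^BD_B=\bm\omega$ and $[D_A,X^B]=\delta_A^B$, we obtain Cartan's formula
\begin{equation}\label{eq:cartan}
\{\sD,X\ins{}\}=\bm\omega+\bm k.
\end{equation}
On the complex starting at $\Gamma(\cE(\omega))$, the right-hand side is the constant $\omega$. So $\omega^{-1}X\ins{}$ is a contracting homotopy, and~(i) is proved.

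\subsection{The codifferential and the operator algebra}
In an oriented pseudo-Euclidean space of dimension $n+1$, the Hodge star satisfies ${\star}{\star}=\pm1$ and
\[\epsilon_k\,{\star}(\alpha\wedge{\star}F)=-\alpha^BF_{BA_2\dots A_k},\]
as one sees in an orthonormal basis. By linearity, $\alpha\otimes F$ may be replaced here by any weighted section of $\cT^*\otimes\Lambda^k\cT^*$, such as $D_AF$. As $H$ is parallel, so is its unit volume form, and $\star$ commutes with $D_A$. Consequently,
\begin{equation}\label{eq:adjoints}
\sD^*=-D\ins{},\qquad \sI^*=-I\ins{}=-\tfrac f2X\ins{},\qquad \sD^{*2}=0.
\end{equation}

We can now read off~(iii). The two commutators follow from $[D_A,x]=I_A$, and $\sI^2=\sI^{*2}=0$ by antisymmetry. The value of $\{\sD,\sI^*\}$ is given by~\eqref{eq:cartan}. Lemma~\ref{lem:key} with $(U,V)=(I,I)$ gives $\{\sI,\sI^*\}=-f\sigma$. For $(U,V)=(I,D)$, Lemma~\ref{lem:I} provides the operator identities
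\[D^B\circ I_B=\tfrac f2(n+1+\bm\omega),\qquad [I_A,D^B]=-\tfrac f2\delta_A^B,\]
so that $\{\sI,\sD^*\}=-\frac f2(\bm\omega+n+1-\bm k)$.

\subsection{The Weitzenb\"ock identity and the $\mathfrak{sl}_2$-triple}
The remaining case of Lemma~\ref{lem:key} is $(U,V)=(D,D)$:
\begin{equation}\label{eq:weitz}
\{\sD,\sD^*\}F=-\DT F-H^{AB}\sum_i[D_{A_i},D_B]F_{A_1\dots A\dots A_k}.
\end{equation}
Add the term $H^{AB}[D_A,D_B]F_{A_1\dots A_k}$, which is zero. By the expansion~\eqref{eq:skew}, the commutator terms then add up to $(k+1)H^{AB}$ times the antisymmetrisation of $[D_A,D_B]F_{A_1\dots A_k}$ over $A,A_1,\dots,A_k$. Substituting~\eqref{eq:ricci} proves~(ii).

In particular, $\tilde y+\frac1f\DT$ is induced by an endomorphism of $\Lambda^k\cT^*$ of weight $-2$, so it commutes with $x^\nu$. Part~(iv) for $\tilde y$ therefore follows from Section~\ref{sec:dalembert}. This last deduction is pointed out in a remark in~\cite[\S4.6]{Bor}.

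\begin{rema}\label{rem:sign}
In~\cite[\S4.5]{Bor}, the curvature term of~(ii) is printed with a plus sign. The component formula reached in the course of that proof agrees with~\eqref{eq:weitz}, but a factor $-1$ is lost in the final reindexing. As a check, for $k=1$ our term is $+H^{AB}\Omega_{A_1B}{}^C{}_AF_C$. With a Riemann tensor in place of $\Omega$, this is the term $+\mathrm{Ric}$ of Bochner's formula.
\end{rema}

\section{Asymptotics of Proca fields}\label{sec:proca}

\subsection{The equation in the Levi-Civita scale}
We work on $M$ in the scale $\nabla_g$, and put $\delta=\sigma^{-1}\delta_g$. For horizontal $\xi$ of weight $\omega$, Equation~\eqref{eq:conn} gives
\[
\begin{split}
D_B\xi_{A_1\dots A_k}={}&Z_B^bZ_{A_1}^{a_1}\cdots Z_{A_k}^{a_k}\nabla_b\xi_{a_1\dots a_k}\\
&+\omega Y_B\xi_{A_1\dots A_k}-\sum_iY_{A_i}\xi_{A_1\dots B\dots A_k}.
\end{split}
\]
Antisymmetrising yields $\sD\xi=\dd\xi+p\,Y\wedge\xi$. Contracting with $H^{BA_1}$ kills the second line, because $Y^B=\lambda X^B$ and $\xi$ is horizontal and skew. Hence $\sD^*\xi=\delta\xi$.

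A general tractor $k$-form of weight $\omega$ is $A=Y\wedge\mu+\xi$, with $\mu$ and $\xi$ horizontal. The form $Y=\sD\sigma/2\sigma$ is closed. Moreover, $Y\wedge\mu=\sI(\mu/2\sigma)$, where $\mu/2\sigma$ has weight $\omega-1$ and degree $k-1$. Using the value of $\{\sD^*,\sI\}$, we find
\begin{align*}
\sD A&=Y\wedge(p\xi-\dd\mu)+\dd\xi,\\
\sD^*A&=-Y\wedge\delta\mu+\delta\xi-\tfrac f{4\sigma}(q+2)\mu,\\
\sD^*\sD A&=-Y\wedge\delta(p\xi-\dd\mu)+\delta\dd\xi-\tfrac f{4\sigma}q\,(p\xi-\dd\mu).
\end{align*}
The third line is the second applied to $\sD A$, for which $q$ becomes $q-2$.

Take $\mu=0$ and $\xi=\sigma^{p/2}\phi$, with $p\neq0$. Since $\sigma$ is parallel, the two components of $\sD^*\sD A=0$ are the two Proca equations. One of them says that $\sD^*A=0$, and under that condition $\sD^*\sD A=f\tilde yA$. This proves~(v).

\subsection{Formal solution operators}
The argument here is that of Gover and Waldron~\cite{GW}. As $h$ acts on $y^ju$ by $h_0-2j$, Equation~\eqref{eq:power} gives
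\[yx^jy^ju=x^jy^{j+1}u-j(h_0-1-j)x^{j-1}y^ju.\]
By the choice of the $\alpha_j$, the partial sums telescope:
\[y\sum_{j=0}^N\alpha_jx^jy^ju=\alpha_Nx^Ny^{N+1}u.\]
Thus $ySu=0$ to all orders. By~\eqref{eq:power}, $x^{1-h_0}$ commutes with $y$ on sections of weight $\omega$, which settles the case $\nu=1-h_0$.

For uniqueness, let $x^jG$ be a formal series of weight $\omega$ in $\ker y$, with $j\geq1$. Then~\eqref{eq:power} gives $j(h_0-1-j)G=xyG$, so $G=O(\sigma)$. By induction, a solution with zero boundary value vanishes to all orders. This proves~(vi) and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Imposing the constraints}
This subsection is a complement to the theorem. The series $Su$, formed with $y=\tilde y$, need not be horizontal, nor lie in $\ker\sD^*$, and~(v) requires both. As in the conformal case~\cite{GLW}, we remedy this with the operator
\[\Pi=-\frac4{f^2pq}\,\sI^*\sD^*\sD\sI,\]
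which preserves weight and degree.

\begin{prop}\label{prop:constraints}
Suppose that $H$ is normal, $pq\neq0$ and $h_0\notin\{2,3,\dots\}$. Let $\psi$ be a $k$-form on $\partial M$ with values in $\cE(p)|_{\partial M}$. There is exactly one horizontal formal series $A$ of weight $\omega$ that pulls back to $\psi$ and satisfies $\sD^*\sD A=0$. It is $A=\Pi Su$, where $u$ is any smooth horizontal form that pulls back to $\psi$.
\end{prop}
\begin{proof}
We have $\{\sD,\sI\}=[\sD^2,x]=0$. Since $\tilde y$ commutes with $\sD$, the Jacobi identity gives $[\tilde y,\sI]=[\sD,[\tilde y,x]]=[h,\sD]=-\sD$. The same relations hold with stars. It follows that $\sD\sI$ and $\sI^*\sD^*$ commute with both $x$ and $\tilde y$, and that $\sI^*\Pi=\sD^*\Pi=0$. So $\Pi$ maps $\ker\tilde y$ to horizontal solutions of $\sD^*\sD A=0$.

If $\tilde yF=0$, then by~(iii),
\[\sD^*\sD\sI F=f\tilde y\sI F-\sD\sD^*\sI F=\tfrac{fq}2\sD F-\sI\sD\sD^*F.\]
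Applying $\sI^*$, we get
\begin{equation}\label{eq:Pi}
\Pi F=F+\frac2{fp}\sD\sI^*F+\frac4{f^2pq}\sI^*\sI\sD\sD^*F.
\end{equation}
Along $\partial M$, the cotractor $I$ is horizontal and is a non-zero conormal. Hence a horizontal $A$ pulls back to zero exactly when $\sI A=O(\sigma)$.

For existence, take $F=Su=u+O(\sigma)$, so that $\sI^*F=O(\sigma)$. Apply $\sI$ to~\eqref{eq:Pi}. Since $\sI\sD$ commutes with $x$ and $\sI\sI^*\sI=-f\sigma\sI$, we obtain $\sI(\Pi F-u)=O(\sigma)$, as required.

For uniqueness, let $A$ be a horizontal solution with $\sI A=\sigma C$. First,
\[0=\sI^*\sD^*\sD A=-\sD^*\sI^*\sD A=\tfrac{fp}2\sD^*A.\]
So $\tilde yA=0$, and $A=\Pi A$ by~\eqref{eq:Pi}. Next, $\sI^2=0$ gives $\sI C=0$, whence $\sD\sI A=\sigma\sD C$. As $\sI^*\sD^*$ commutes with $x$, we conclude that $A=\Pi A=O(\sigma)$, and $A=0$ by~(vi).
\end{proof}

\section{Conclusion}

The projective exterior tractor calculus rests on three facts: $D_AX^B=\delta_A^B$, the commutator $[D_A,D_B]$ is the tractor curvature, and $I^A$ is a constant multiple of $X^A$. Lemma~\ref{lem:key} turns them into the homotopy formula, the operator algebra and the Weitzenb\"ock identity. The component formulae for $\star$ and $\{\sD,\sD^*\}$, which~\cite{Bor} derives on the way and without assuming normality, play no part and have not been rederived.

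As in~\cite{Bor}, the solutions obtained are formal. We have not considered their convergence, nor the exceptional values $h_0\in\{2,3,\dots\}$, at which the conformal theory~\cite{GW} leads one to expect logarithmic terms.

\end{document}
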